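\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
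\allowdisplaybreaks

\title{The matrix Bochner problem for arbitrary matrix measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Matrix Bochner Problem in its original generality, in which the weight is any nondegenerate positive semidefinite matrix of measures, so that every block Jacobi matrix is allowed. We prove that a weight with a differential eigenoperator of any positive order, whose leading coefficient is generically nonsingular, is rationally equivalent to a direct sum of blocks attached to five explicit families of algebras. No fullness hypothesis is made, and the weight need not have a density. Three of these families have infinite-dimensional automorphism groups, and the automorphisms produce further solutions. In order two only six types of blocks are possible, and all six occur: Hermite, Laguerre, Jacobi, the circle, and two types with weights of deficient rank, built from Airy functions and from modified Bessel functions.
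\end{abstract}
\maketitle

\section{Introduction}

The polynomials of Hermite, Laguerre and Jacobi are eigenfunctions of second-order differential operators. By a theorem of Bochner \cite{B29}, they are the only polynomials orthogonal for a positive measure with this property, up to an affine change of variable. Krein \cite{K49} extended the theory of orthogonal polynomials to matrices, and Dur\'an \cite{D97} raised the corresponding classification question, now called the Matrix Bochner Problem.

In this formulation (see \cite[Section 2]{DI08}), a \emph{weight matrix} is a positive semidefinite $N\times N$ matrix of measures $W$ on $\R$, with finite moments, such that $\int p\,dW\,p^*>0$ for every nonzero row $p$ of polynomials. These are the spectral measures of block Jacobi matrices, and they also encode symmetric scalar recurrences of any length \cite{DV95}. If $P_n$ are the monic orthogonal polynomials of $W$, the algebra $\cD(W)$ of \cite{GT07} consists of the operators with polynomial coefficients
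$$P\cdot D=\sum_{j=0}^s P^{(j)}(x)F_j(x)$$
such that $P_n\cdot D=\Lambda_nP_n$ for some constant matrices $\Lambda_n$. The problem is to find the weights for which $\cD(W)$ contains a symmetric operator of order two.

Nontrivial solutions were first obtained from spherical functions \cite{GPT02} and from the symmetry equations \cite{DG04}. The main general result is due to Casper and Yakimov. It involves a maximal rank condition on $\cD(W)$ called fullness.

\begin{thm}[\cite{CY}, Theorem 1.3]
Let $W$ have a smooth positive definite density on an interval, and let $\cD(W)$ contain a symmetric second-order operator with $F_2W$ positive definite. Then $W$ is a noncommutative bispectral Darboux transformation of a direct sum of classical weights exactly when $\cD(W)$ is full.
\end{thm}

Bono Parisi and Pacharoni \cite{BP} showed that fullness fails for the solution
\begin{equation}\label{BPweight}
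e^{-x^2}\begin{pmatrix}e^{2bx}+a^2x^2&ax\\ ax&1\end{pmatrix},\qquad a,b\neq0,
\end{equation}
and asked how many singular examples of this kind there are. Examples of every size are given in \cite{BP2,Bo26}, and the symmetric $2\times2$ hypergeometric operators are classified in \cite{C19}. For $N=1$ and arbitrary order, the problem was recently solved by Castillo and Shapiro \cite{CS}.

In this paper we classify the solutions up to rational equivalence, in every size and order and for arbitrary matrix measures. The answer includes weights of a different nature from those above, such as
\begin{equation}\label{newweights}
e^{x}\begin{pmatrix}\Ai^2&\Ai\Ai'\\ \Ai\Ai'&(\Ai')^2\end{pmatrix}\ \text{ on }\R,
\qquad
x^{\gamma}\begin{pmatrix}K_\nu^2&\sqrt x\,K_\nu K_{\nu+1}\\ \sqrt x\,K_\nu K_{\nu+1}&xK_{\nu+1}^2\end{pmatrix}\ \text{ on }(0,\infty).
\end{equation}
Here $\Ai=\Ai(x)$ is the Airy function, $K_\nu=K_\nu(2\sqrt x)$ is the modified Bessel function, $\nu$ is real and $\gamma>|\nu|$. Both densities have rank one at every point, and yet they are weight matrices.

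\smallskip

The \emph{Stieltjes series} of $W$ is $\Phi_W(x)=\sum_{n\ge0}x^{-n-1}\int\xi^n\,dW(\xi)$. Two matrix series are \emph{rationally equivalent} if
$$\widetilde\Phi=G_1\Phi\,G_2+G_0,\qquad G_1,G_2\in \operatorname{GL}_N(\C(x)),\quad G_0\in\operatorname{Mat}_N(\C(x)).$$
This is the matrix form of the linear spectral transformations \cite{Z97}. It includes the passage from $W$ to $GWG^*$ for a polynomial $G$, and the addition of finitely many point masses.

To describe the models, put $\theta=t\,d/dt$. For a monic polynomial $f$ of degree $k\geq1$, let $\cU_f$ be the generalized Weyl algebra generated by
$$u=t,\qquad y=-i(\theta+\tfrac12),\qquad v=t^{-1}f(-i\theta).$$
These generators satisfy
\begin{equation}\label{rel}
yu=u(y-i),\qquad uv=f(y+\tfrac i2).
\end{equation}
Each of the following moves produces a new triple of generators satisfying \eqref{rel}:
\begin{enumerate}
\item[(M1)] $(u,y,v)\mapsto\big(u,\ y+g(u),\ u^{-1}f(y+g(u)+\frac i2)\big)$, where $g$ is a real polynomial and $g(0)=0$;
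\item[(M2)] $(u,y,v)\mapsto(v,-y,(-1)^ku)$, with $f(y)$ replaced by $(-1)^kf(-y)$;
\item[(M3)] $(u,y,v)\mapsto(au,y,a^{-1}v)$, where $a\in\R\setminus\{0\}$.
\end{enumerate}
A \emph{frame} is a triple obtained by finitely many moves. The five \emph{models} $(\cU,H)$ are the following, with complex parameters:
$$\begin{array}{lll}
\text{Hermite:}&\cU=\cU_f,\ \ f=y,&H=u^2+v^2;\\[2pt]
\text{Laguerre:}&\cU=\cU_f,\ \ f=y^2+f_0,&H=u+v;\\[2pt]
\text{Hahn:}&\cU=\cU_f,\ \ f=y^4+f_2y^2+f_1y+f_0,&H=u+v+2y^2;\\[2pt]
\text{Jacobi:}&\cU=\C\langle t,H\rangle,&H=(1-t^2)\partial_t^2+(\beta-\alpha-(\alpha+\beta+2)t)\partial_t;\\[2pt]
\text{circle:}&\cU=\C\langle t,t^{-1},H\rangle,&H=\theta.
\end{array}$$
A \emph{coordinate} is a nonconstant element $X\in\cU$ of the following form. In the first three models it is a real polynomial in the first member of some frame. In the Jacobi model it is a real polynomial in $t$. In the circle model it is a Laurent polynomial in $t$ which is real on $|t|=1$.

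\begin{definition}\label{block}
Let $X$ be a coordinate in a model $(\cU,H)$, let $\psi$ be a local eigenfunction of $H$, and put $S=\cU\psi$. Suppose that $S$ is a simple module and is the direct sum of finite-dimensional generalized eigenspaces $S_\lambda$ of $H$. Let $S^\circ$ be the direct sum of the duals of the $S_\lambda$. If $S$ and $S^\circ$ are free over $\C[X]$, with bases $(p_a)$ and $(\ell_b)$ of the same finite size, then the matrix series
$$\Phi(x)=\sum_{n\ge0}x^{-n-1}\big(\ell_b(X^np_a)\big)_{a,b}$$
is called a \emph{block}. It is \emph{untwisted} if $X$ is a function of $t$. It is an \emph{Airy block} if the model is Hermite and $X$ is a polynomial in $v+g(u)$, with $g$ real of degree two.
\end{definition}

The classical weights give blocks of size one, with $X=t$. The weight \eqref{BPweight} is equivalent to the sum of the Hermite blocks with $X=t+b$ and $X=t$. The weights \eqref{newweights} give an Airy block and an untwisted Hahn block. Our main result is the following.

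\begin{thm}\label{main}
Let $W$ be a weight matrix of size $N$. Let $D\in\cD(W)$ have order $s\ge1$, and let $\varrho$ be the rank of its leading coefficient over $\C(x)$.
\begin{enumerate}
\item[i)] The series $\Phi_W$ is rationally equivalent to $\Phi_1\oplus\dots\oplus\Phi_l\oplus\Phi_{W_0}$, where the $\Phi_a$ are blocks of total size $\varrho$ and $W_0$ is a weight matrix of size $N-\varrho$.
\item[ii)] If $D$ is symmetric and $s\le2$, then each $\Phi_a$ can be taken to be untwisted or Airy.
\end{enumerate}
\end{thm}

The summand $W_0$ is absent when $\det F_s\not\equiv0$. Otherwise nothing can be said about it, because $D\oplus0\in\cD(W\oplus W_0)$ for every $W_0$. In the other direction we prove the following.

\begin{thm}\label{converse}\
\begin{enumerate}
\item[i)] For a weight matrix $W$, the series $\Phi_W$ is rationally equivalent to a direct sum of blocks if and only if, for some fixed $\ell$, there are differential operators $C$ of arbitrarily large order, with polynomial coefficients and generically nonsingular leading coefficient, such that $P_n\cdot C=\sum_{|j|\le\ell}A_j(n)P_{n+j}$ for some matrices $A_j(n)$.
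\item[ii)] In each of the five models, with the real parameters listed in Section \ref{examples}, every coordinate $X$ gives a weight matrix $W$ such that $\Phi_W$ is a block and $H\in\cD(W)$.
\item[iii)] Each of the six types in Theorem \ref{main} ii) occurs for a weight matrix having a symmetric second-order operator with $\det F_2\not\equiv0$.
\end{enumerate}
\end{thm}

As in \cite{CY}, the classification is up to an equivalence. We do not determine which members of a class are themselves solutions, nor the exact set of parameters for which a block is equivalent to a positive one.

Automorphisms were used to construct bispectral operators in \cite{BHY}, and to construct polynomials with non-symmetric recurrences in \cite{VZ,H16}; see also \cite{Ca26} for such recurrences. The descent in Section \ref{descent} is modelled on those of Dixmier \cite{Di68} and Arinkin \cite{A10}. For the automorphisms of $\cU_f$ see \cite{BJ}. The Hahn model is named after the known isomorphism between the Higgs and Hahn algebras \cite{FGVVZ}. Modules $S$ with a basis indexed by $\Z$ correspond to doubly infinite recurrences, as in \cite{MR}.

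\smallskip

Section \ref{background} collects the facts that we need on operators and formal connections. In Section \ref{fourier} we decompose the weight by means of its Fourier algebra, and we obtain the Jacobi and circle models by counting the zeros of a leading coefficient. Section \ref{descent} leads to the other three models. Theorem \ref{main} is proved in Section \ref{proofmain}, and Theorem \ref{converse} in Section \ref{examples}.

\section{Background}\label{background}

\subsection{Weight matrices and the Fourier algebra}
Let $V=\C[x]^N$, with the inner product $\langle p,p'\rangle=\int p\,dW\,p'^*$. From now on we write $Dp$ for $p\cdot D$ and compose operators as maps. By the matrix Hamburger theorem \cite{K49}, every inner product on $V$ for which $x$ is symmetric comes from a weight matrix.

A linear map $B$ of $V$ is a differential operator of order at most $s$ with polynomial coefficients if and only if $(\ad x)^{s+1}B=0$. The \emph{Fourier algebra} $\cF$ (cf.\ \cite{CY}) consists of those differential operators which have an adjoint $B^*:V\to V$. Since $[B,x]^*=-[B^*,x]$, the adjoint is a differential operator of the same order.

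We say that $B$ has \emph{bandwidth} at most $\ell$ if $P_n\cdot B=\sum_{|j|\le\ell}A_j(n)P_{n+j}$. Equivalently, $B\in\cF$ and both $B$ and $B^*$ raise degrees by at most $\ell$. The coefficient of the $j$-th derivative then has degree at most $j+\ell$, so
\begin{equation}\label{band}
B\,x^n\cL\subset x^{n+\ell}\cL\quad\text{for all }n\in\Z,\qquad \text{where }\cL=\C[[1/x]]^N.
\end{equation}
The elements of $\cD(W)$ are those of bandwidth zero. Such an element acts on $x^n\cL/x^{n-1}\cL$ by $\Lambda_n$, which is a polynomial in $n$.

\begin{remark}\label{pairings}
Let $S,T$ be free $\C[x]$-modules of the same finite rank, with a sesquilinear pairing such that $(xp,p')=(p,xp')$. A choice of bases gives the series $\Phi=\sum x^{-n-1}\big((x^np_a,p'_b)\big)_{a,b}$. Passing to submodules of finite codimension replaces $\Phi$ by $G_1\Phi G_2$ minus its polynomial part, with $G_1,G_2$ polynomial. By clearing denominators, we see that two such series are rationally equivalent if and only if the pairings become isomorphic on submodules of finite codimension.
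\end{remark}

\subsection{Formal connections}
We use the standard formal theory, for which see \cite[Chapter 3]{PS}. A \emph{connection} is a module over the ring of differential operators with coefficients in a field, of finite dimension over that field.

Let $z$ be a local parameter and put $\vartheta=iz\,d/dz$. A \emph{branch} is a polynomial $q$ in some $z^{-1/r}$, without constant term. The least such $r$ is denoted by $r_q$, and it is the number of Galois conjugates of $q$. Let $\delta(q,q')$ be the degree of $q-q'$ in $1/z$, with $\delta(q,q)=0$. This is an ultrametric.

By the Levelt--Turrittin theorem, a connection over $\C((z))$ is a direct sum of modules
\begin{equation}\label{LT}
\bigoplus_{0\le l<b}e_q\,z^\rho(\log z)^l\,\C((z^{1/r_q})),\qquad \vartheta e_q=qe_q,\quad 0\le\operatorname{Re}\rho<1.
\end{equation}
This summand contributes each Galois conjugate of $q$, with multiplicity $b$, to the list of \emph{branches of the connection}. The length of the list is the rank, and the list is additive in exact sequences. Replacing Laurent series by power series in \eqref{LT} gives the \emph{standard lattice}.

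Let $B=\sigma\,(d/dz)^R+\cdots$ be a scalar operator of order $R$ over $\C((z))$. For any branch $q$ write
$$B=\sum_d z^{-d}\,b_d(\vartheta-q),\qquad \deg_qB=\max\{d:\ b_d\ne0\},$$
where $d\in\frac1{r_q}\Z$ and the $b_d$ are polynomials. The polynomial $b_d$ with $d=\deg_qB$ is the \emph{indicial polynomial}. The function $-\deg_q$ is a valuation, and it is unchanged by Galois conjugation of $q$. After a finite ramification, $B$ factors as a constant times $\sigma z^{-R}\prod_{a=1}^R(\vartheta-w_a-h_a)$, where the $w_a$ are branches and the $h_a$ are power series. We call the $w_a$ the \emph{roots} of $B$. It follows that
\begin{equation}\label{roots}
\deg_qB=R-\ord\sigma+\sum_{a=1}^R\delta(q,w_a),
\end{equation}
and that the degree $n_q$ of the indicial polynomial is the number of roots equal to $q$.

We attach a number $\kappa$ to a nonzero connection. If there are two different branches, put $\kappa=1$. Otherwise, let $b_\rho$ be the largest $b$ occurring with the exponent $\rho$ in \eqref{LT}, and put
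$$k=\sum_\rho b_\rho,\qquad \kappa=1-1/k.$$
Thus $\kappa=0$ means that the connection is a sum of copies of one module of rank one, and otherwise $\kappa\ge1/2$. The next lemma counts zeros of indicial polynomials, a device also used in \cite{CS} in the scalar case.

\begin{lem}\label{finite}
Fix a $\C[[z]]$-lattice in a nonzero connection over $\C((z))$. There is a constant $C$ such that every operator of order $R$ preserving the lattice satisfies $\ord\sigma\ge\max(0,\kappa R-C)$.
\end{lem}
\begin{proof}
The function $(\ad z)^RB=\pm R!\,\sigma$ preserves the lattice, so $\ord\sigma\ge0$. After replacing $B$ by $z^jBz^j$, with $j$ independent of $B$, we may assume that $B$ preserves the standard lattice. Then, for each summand \eqref{LT},
\begin{equation}\label{kill}
b_d(\vartheta)\big(z^{\rho+a}(\log z)^l\big)=0\qquad\text{for } l<b,\quad a\in\tfrac1{r_q}\Z,\quad 0\le a<d.
\end{equation}
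If there is only one branch, this gives $k\deg_qB\le R$, and \eqref{roots} gives $\ord\sigma\ge R-R/k$.

Otherwise, choose two branches $q\ne q'$ with $r_q=r_{q'}=r$. This is possible, since we can take two Galois conjugates if some branch is ramified. Then $\delta(q,q')\ge1/r$, and \eqref{roots} and \eqref{kill} give
$$2(R-\ord\sigma)+R/r\le\deg_qB+\deg_{q'}B\le(n_q+n_{q'})/r\le R/r.$$
Hence $\ord\sigma\ge R$.
\end{proof}

Now let $K$ be a finite extension of $\C(x)$, and let $\cO$ be the integral closure of $\C[x]$ in $K$. A \emph{lattice} in a connection $E$ over $K$ is a finitely generated $\cO$-submodule which spans $E$. Any two lattices are commensurable. The poles of $x$ are called the points at infinity, and we put $E_\infty=E\otimes_{\C(x)}\C((1/x))$. Part i) below is a form of Malgrange's index formula \cite{M74}.

\begin{lem}\label{index}
Let $0\ne B\in K[\partial]$ preserve a lattice $S\subset E$. Let $q$ run over the branches of $E$ at infinity, with multiplicity.
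\begin{enumerate}
\item[i)] The kernel and cokernel of $B$ on $S$ are finite-dimensional, and $\dim\coker B-\dim\ker B=\sum_q\deg_qB$.
\item[ii)] If all $\deg_qB>0$, then $S$ is finitely generated over $\C[B]$. If all $\deg_qB<0$, then $B$ is locally nilpotent on $S$.
\item[iii)] The operator $B$ is locally finite on $S$ if and only if all $\deg_qB\le0$. In that case, in a $\C[x]$-basis of $S$, the powers of $B$ raise degrees by a bounded amount.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cL_n$ be $x^n$ times the standard lattice of $E_\infty$. Obtain $\cL_n'$ from it by multiplying each summand by $z^{-\deg_qB}$, so that $B\cL_n\subset\cL_n'$. For large $n$, the map $\cL_{n+1}/\cL_n\to\cL'_{n+1}/\cL'_n$ is bijective, because it is triangular and its diagonal entries are values of the indicial polynomials at distant points.

The spaces $S_n=S\cap\cL_n$ and $S_n'=S\cap\cL_n'$ are finite-dimensional, and they vanish for $n\ll0$. For large $n$ we have $S/S_n=E_\infty/\cL_n$ and $S/S'_n=E_\infty/\cL'_n$. So $B:S/S_n\to S/S_n'$ is bijective, and the index is $\dim S_n'-\dim S_n=\sum_q\deg_qB$.

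If all $\deg_qB>0$, the inverse of this bijection lowers the order of the pole in each summand, so $S_n'$ generates $S$ over $\C[B]$. If all $\deg_qB\le0$, then $B$ preserves every $S_n$, and if all are negative, a power of $B$ maps $S_n$ into $S_{n-1}$. Finally, if $B$ is locally finite, then $B-\lambda$ is bijective for $\lambda$ outside a countable set, and i) gives $\sum_q\max(0,\deg_qB)=0$.
\end{proof}

\subsection{Frames}\label{frames}
We have $v^j=t^{-j}\prod_{a=0}^{j-1}f(-i(\theta-a))$ and
\begin{equation}\label{PBW}
\cU_f=\bigoplus_{j\ge0}u^j\,\C[y]\ \oplus\ \bigoplus_{j>0}v^j\,\C[y].
\end{equation}
The relations $yv=v(y+i)$ and $vu=f(y-\frac i2)$ justify (M2). The ring $\C[t^{\pm1}][\theta]$ is simple. Therefore every frame identifies the algebra with a copy of $\cU_f$, for the corresponding $f$, in which the first member of the frame is the variable.

In particular, $\ad u$ and $\ad v$ are locally nilpotent in every frame, and $\ad y$ is diagonalizable with eigenvalues in $i\Z$. The move (M1) is the automorphism $\exp(i\ad G(u))$, where $uG'(u)=-g(u)$. Every move can be undone by moves. Adding a complex constant to $y$ translates $f$, and does not affect the members $u,v$ of any frame.

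\section{The structure of the Fourier algebra}\label{fourier}

In this section we split $W$ into pieces, each of which is governed by a ring of scalar differential operators on a curve. We then determine the curve and the singular points.

\subsection{Decomposition of the weight}
Since $\ad c$ is locally nilpotent on $\cF$ for $c\in\C[x]$, the set $\cF_x=\C(x)\cF=\cF\,\C(x)$ is an algebra of operators on $\C(x)^N$, and the involution extends to it. By clearing denominators, we see that $B^*B$ and $B$ have the same kernel when $B$ has order zero. Let $\cA\subset\operatorname{Mat}_N(\C(x))$ be the algebra of elements of order zero in $\cF_x$. It contains the leading coefficient of each element of $\cF_x$. A \emph{projection} is a self-adjoint idempotent of $\cA$.

\begin{prop}\label{corner}
The algebra $\cA$ is semisimple, and each left ideal is generated by a projection. If $e$ is a minimal projection, then $K=e\cA e$ is a field, and $e\cF_xe$ is either $K$ or the ring $K[\partial]$ of differential operators over $K$.
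\end{prop}
\begin{proof}
If $a$ lies in the radical, then $a^*a$ is self-adjoint and nilpotent, so $a=0$. For a left ideal $I$, the left ideal $J=\{a:aI^*=0\}$ has complementary dimension and meets $I$ trivially. The component $\epsilon$ of $1$ in $I$ generates $I$ and satisfies $\epsilon^*=\epsilon\epsilon^*$, so it is a projection.

Consequently $e\cA e$ is a division algebra, and it is commutative by Tsen's theorem. Suppose that $e\cF_xe$ has an element of positive order. By taking commutators with $x$ and dividing by an element of $K$, we find $\partial\in e\cF_xe$ with $[\partial,x]=e$. For $a\in K$, the element $[\partial,a]$ commutes with $x$. So $\ad\partial$ is the derivation $d/dx$ of $K$. Induction on the order gives $e\cF_xe=K[\partial]$.
\end{proof}

For a minimal projection $e$, let $\cO\subset K$ be the integral closure of $\C[x]$, and choose $0\neq c\in\R[x]$ with $c\,\cO\subset\cF$. Then
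$$M=c\,\cO V\subset V$$
is a lattice in $E=e\,\C(x)^N$. The lattices attached to orthogonal projections are orthogonal in $V$. The core of the paper is the following statement.

\begin{thm}\label{core}
Let $e$ be a minimal projection. Suppose that there are operators $C_j\in\cF$ of bounded bandwidth and strictly increasing orders, whose leading coefficients $A_j$ satisfy $A_je\ne0$. Then the series of the inner product on $M$ is rationally equivalent to a direct sum of blocks.
\end{thm}

The proof occupies the rest of this section and the next one. Put
$$B_j=(C_j\,ce)^*(C_j\,ce).$$
These elements are self-adjoint and have bounded bandwidth. The order of $B_j$ is twice that of $C_j$, since $(A_je)^*(A_je)\ne0$. In particular $e\cF_xe=K[\partial]$, and $E$ is a connection. We are free to replace $c$ by a real multiple of it in $\R[x]$. We are also free to replace $\partial$ by $\partial+a$ with $a\in K$, which we call a \emph{change of gauge}.

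Let $\cG$ be the algebra of those $B\in K[\partial]$ for which $B$ and $B^*$ preserve $M$ and are adjoint to each other on $M$. It contains $ce\,\cF\,ce$, so $B_j\in\cG$ and $K\cG=K[\partial]$. It also contains $\cO$, because for $a\in\cO$, $b_1,b_2\in c\,\cO$ and $p,p'\in V$ we have
$$\langle ab_1p,b_2p'\rangle=\langle b_2^*ab_1p,p'\rangle=\langle b_1p,a^*b_2p'\rangle.$$

\subsection{The inner product as an extension of connections}
Let $E'$ be the space of additive maps $\phi$ from $E$ to the differentials of $K$ such that $\phi(ap)=a^*\phi(p)$ for $a\in K$. It is a $K[\partial]$-module under
$$(\partial\phi)(p)=\phi(\partial^*p)+d\big(\phi(p)/dx\big),$$
and $E''\cong E$. For $\phi\in E'_\infty$ and $p\in E_\infty$ put $[\phi,p]=-\sum\Res\phi(p)$, summed over the points at infinity. Then
$$[B\phi,p]=[\phi,B^*p].$$
The annihilator in $E'$ of a lattice in $E$ is the dual lattice, and conversely. Let $M'$ be the annihilator of $M$. By residue duality, $E'_\infty/M'$ is the space of all antilinear functionals on $M$. (By taking traces, this reduces to the fact that $\C((1/x))/\C[x]$ is the dual of $\C[x]$.)

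The inner product embeds $M$ in $E'_\infty/M'$ as a $\cG$-module. Let $\widehat M\subset E'_\infty$ be the preimage of $M$, and put $\widehat E=K\widehat M$. We obtain an exact sequence of connections
$$0\longrightarrow E'\longrightarrow\widehat E\overset{\varpi}{\longrightarrow}E\longrightarrow0.$$

\begin{prop}\label{pair}
Let $\cU\subset K[\partial]$ be a subalgebra which contains $\cO$, satisfies $K\cU=K[\partial]$, and preserves a lattice $\widehat S\subset\widehat E$.
\begin{enumerate}
\item[i)] There are lattices $S,T\subset E$, stable under $\cU$ and $\cU^*$ respectively, and a sesquilinear pairing on $S\times T$ with $(Bp,p')=(p,B^*p')$ for $B\in\cU$. It agrees with the inner product on a lattice $L\subset S\cap T\cap M$.
\item[ii)] Suppose that $H\in\cU$ is nonconstant, that $H$ is locally finite on $S$, and that $H^*$ is locally finite on $T$. Then the generalized eigenspaces of $H$ on $S$ are finite-dimensional. Moreover, $S$ is a finite direct sum of simple modules $S_a$, the pairing identifies the conjugate of $T$ with $\bigoplus S_a^\circ$, and $S_a$ and $S_a^\circ$ are free of the same rank over $\C[x]$.
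\end{enumerate}
\end{prop}
\begin{proof}
For i), take $S=\varpi\widehat S$, let $T$ be the annihilator of $\widehat S\cap E'$, and put $(\varpi\phi,p')=[\phi,p']$ and $L=\varpi(\widehat S\cap\widehat M)\cap T$.

For ii), let $S_1\subset S$ be any submodule and put $T_1=T\cap KS_1$, which is stable under $\cU^*$. If $p\neq0$ lies in $S_1$ or in $T_1$, choose $0\ne c_0\in\R[x]$ with $c_0p\in L\cap S_1$. The pairing of $p$ with $c_0^2p$ is $\langle c_0p,c_0p\rangle>0$. So the pairing of $S_1$ with $T_1$ is nondegenerate on both sides, and it pairs the generalized eigenvalue $\lambda$ of $H$ only with the generalized eigenvalue $\bar\lambda$ of $H^*$.

The kernel of $H-\lambda$ is finite-dimensional. If its generalized eigenspace were infinite-dimensional, some nonzero eigenvector would lie in $(H-\lambda)^jS$ for all $j$, and it would be orthogonal to $T$. This is impossible. Hence the conjugate of $T_1$ is $S_1^\circ$, and $S=S_1\oplus T_1^\perp$. Thus every submodule is a direct summand. The remaining assertions follow, since $S_1$ and $T_1$ are lattices in the same space.
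\end{proof}

\begin{remark}\label{goal}
To prove Theorem \ref{core}, it is now enough to find $\cU$ and $H$ as in Proposition \ref{pair} ii) such that $(\cU,H)$ is a model, $x$ is a coordinate, and $S$ is a lattice in a connection in the variable of the model. Indeed, a nonzero local solution of its connection then embeds each simple module $S_a$ in a space of analytic germs, as $\cU\psi$ with $\psi$ an eigenfunction of $H$. The theorem follows from Remark \ref{pairings}.
\end{remark}

\subsection{The curve and its singular points}
Put $\cN=\widehat E\oplus\widehat E'$, so that $\cN'\cong\cN$. Let $\kappa_\fp$ be the number $\kappa$ of $\cN$ at a finite point $\fp$ of the smooth projective curve with function field $K$. It does not depend on the gauge.

\begin{prop}\label{cases}
One of the following holds.
\begin{enumerate}
\item[a)] $\cO=\C[t,t^{-1}]$, all $\kappa_\fp$ vanish, and $\cN$ has only one branch at each of $t=0,\infty$.
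\item[b)] $\cO=\C[t]$ with $t^*=t$, the connection $\cN$ has only one branch at infinity, $\kappa_{1}=\kappa_{-1}=1/2$, and the other $\kappa_\fp$ vanish.
\item[c)] $\cO=\C[t]$ with $t^*=t$, $\kappa_0=1-1/k$ for some $k\ge1$, and the other $\kappa_\fp$ vanish.
\end{enumerate}
\end{prop}
\begin{proof}
Let $B=B_j$ have order $R$. The letter $C$ denotes constants independent of $j$. By \eqref{band}, $B$ raises the order of poles in $E_\infty$ by a bounded amount. Since $B=B^*$, the same holds in the dual space $E'_\infty$. An indicial polynomial has only finitely many zeros, so
\begin{equation}\label{bounded}
\deg_qB_j\le C\qquad\text{for every branch $q$ of $\cN$ at infinity.}
\end{equation}
By \eqref{roots}, at each point at infinity and for each such branch,
$$\ord\sigma\ge R+\sum_a\delta(q,w_a)-C.$$
If there are two branches $q\neq q'$ at that point, the sum is at least $R\,\delta(q,q')/2$ for one of them.

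The $B_j$ preserve $\widehat M$ and its annihilator, and hence a lattice in $\cN$. By Lemma \ref{finite}, we have $\ord_\fp\sigma\ge\max(0,\kappa_\fp R-C)$ at the finite points. On the other hand, the leading term of $B$ is a rational section of the $R$-th power of the tangent bundle. Its orders therefore add up to $(2-2g_K)R$, where $g_K$ is the genus. Dividing by $R$ and letting $j\to\infty$, we get
$$\#\{\text{points at infinity}\}+\sum_\fp\kappa_\fp\le2-2g_K,$$
with strict inequality if some point at infinity has two different branches.

So $g_K=0$. If there are two points at infinity, we are in case a). Otherwise $\cO=\C[t]$, and we can choose $t=t^*$. If there are two branches at infinity, then $\sum\kappa_\fp<1$, so at most one $\kappa_\fp$ is nonzero. That point is real because $\cN'\cong\cN$, and after a translation we are in case c).

Suppose finally that there is only one branch at infinity. As $\sum\kappa_\fp\le1$, case b) will follow, after a real affine change of $t$, if we show that $\kappa_\fp>0$ at two real points. Take $0\neq p\in M$ and a preimage $\phi\in\widehat M$. Then $\phi(p)=G(t)\,dt$, where
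$$G(t)=\text{polynomial}+\sum_{n\ge0}\langle p,t^np\rangle\,t^{-n-1}.$$
This series is a component of a formal horizontal section of $\Hom(\widehat E,E')$, namely the inclusion $\widehat E\subset E'_\infty$. That connection is regular singular at infinity, so $G$ converges. Thus, up to a polynomial, $G$ is the Stieltjes transform of a positive measure with compact support. The support is infinite, since $\langle ap,ap\rangle>0$ for $0\ne a\in\C[t]$.

At a point with $\kappa_\fp=0$, all horizontal sections of $\Hom(\widehat E,E')$ are meromorphic. Suppose that there is at most one real point $\fp$ with $\kappa_\fp>0$. Take an interval $I$ containing the support and $\fp$, and a thin simply connected neighborhood $U$ of $I$. The function $G$ continues meromorphically along all paths in $U\setminus\{\fp\}$. It is single-valued there, because it is single-valued in $U\setminus I$, and it has finitely many poles. By Stieltjes inversion the support is finite, which is a contradiction.
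\end{proof}

\begin{proof}[Proof of Theorem \ref{core} in cases a) and b)]
We write operators in terms of $d/dt$. A change of gauge makes $\cN$ trivial at the finite points with $\kappa_\fp=0$, and makes all branches equal to zero. In case b) we also arrange that the exponents are $0,-\alpha$ at $t=1$ and $0,-\beta$ at $t=-1$, where an exponent is repeated if a logarithm occurs. Let $\widehat S\subset\widehat E$ be the lattice which is standard at all finite points.

Take for $(\cU,H)$ the circle model in case a), and the Jacobi model in case b). Then $\cU$ preserves $\widehat S$. For instance, with $z=1-t$, the Jacobi operator is $2z^{-1}(z\partial_z)(z\partial_z+\alpha)$ plus a polynomial in $z\partial_z$.

At infinity we have $\deg_0H=0$. So $H$ preserves $x^n$ times the standard lattice, for all $n$, both in $E_\infty$ and in $E'_\infty$. The first fact shows that $H$ is locally finite on $S$, and by duality the second shows that $H^*$ is locally finite on $T$. In case b), $x=x^*$ is a real polynomial in $t$, and Remark \ref{goal} applies.

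In case a) we have $t^*=at^{\pm1}$ for a constant $a$. Take $0\ne p\in L$. Multiplication by $t^j$ shifts the eigenvalues of $H$ by $j$, so $\langle t^jp,p\rangle=0$ for large $j$. If $t^*=at$, this would give $\langle t^jp,t^jp\rangle=0$. Hence $t^*=a/t$, with $a=\langle tp,tp\rangle/\langle p,p\rangle>0$. After rescaling, $t^*=1/t$, and $x$ is a coordinate.
\end{proof}

\section{The Hermite, Laguerre and Hahn models}\label{descent}

We now treat case c) of Proposition \ref{cases}, where $x$ is a real polynomial in $t$. We first place the operators $B_j$ in an algebra $\cU_f$. Then we change the frame until an operator $H$ can be written down.

\subsection{The algebra and its involution}
Write $\partial=d/dt$. Choose the gauge so that $\cN$ is trivial at the finite points $\fp\ne0$ and has only the zero branch at $0$. We have $\partial^*=-\partial+a$ with $a\in\R(t)$. The connection $\cN'$ is the ordinary dual of the complex conjugate of $\cN$, tensored with the rank one connection of $\exp\int a$. Since $\cN'\cong\cN$, the function $\exp\int a$ is meromorphic away from $0$, and $a$ has at most a simple pole at $0$. So
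$$\exp\Big(-\int a\Big)=h(t)\,t^{2\beta}e^{2g(t)},\qquad h\in\R(t),\quad\beta\in\R,\quad g\in\R[t].$$
Replace $\partial$ by $\partial+\beta/t+g'$. This keeps the previous normalizations, and it gives
$$B^*=h^{-1}B^\#h,$$
where $\#$ is the ordinary formal adjoint. The exponents $\rho$ of $\cN$ at $0$, with their multiplicities $b_\rho$, are now permuted modulo $\Z$ by $\rho\mapsto-\bar\rho$.

Put $f(y)=\prod_\rho(y+i\rho)^{b_\rho}$ and $\cU=\cU_f$. This algebra preserves the lattices in $\widehat E$ and in $\cN$ which are standard at all finite points. Conversely, an operator preserving this lattice of $\cN$ has no poles away from $0$, and it lies in $\cU$ by \eqref{kill} and \eqref{PBW}. After enlarging $c$, we may therefore assume that
$$B_j\in\cU\quad\text{for all }j.$$
Let $S,T,L$ be given by Proposition \ref{pair} i), and let $\Delta$ be the skew field of fractions of $\cU$.

The algebra $\cU$ need not be stable under $*$, and the next lemma is a substitute for this. Fix $0\neq c_0\in\R[t]$ with $c_0S\subset L$ and $hc_0\in\R[t]$. On $\cP=\cU^*c_0^2\,\cU\subset\Delta$ define $\nabla_a(B)=a^*B-Ba$, for $a\in\cU$.

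\begin{lem}\label{real}
In every frame, $\nabla_u$ and $\nabla_v$ are locally nilpotent on $\cP$, and $\nabla_y$ is locally finite. Moreover, for every branch $q$ at $u=\infty$ and every $B\in\Delta$,
$$\deg_{\bar q}B^*=\deg_qB,$$
where $\bar q$ is obtained by conjugating the coefficients of $q$.
\end{lem}
\begin{proof}
Consider the initial frame. By the Leibniz rule, it is enough to test the first assertion on $c_0^2$. We have $\nabla_a(h^{-1}B)=h^{-1}(a^\#B-Ba)$, and $hc_0^2\in\cU$. Since $u^\#=u$ and $y^\#=y$, only $v$ needs an argument. We have
$$v=(-i)^kt^{-1}\prod_\rho(\theta-\rho)^{b_\rho},\qquad v^\#=(-i)^kt^{-1}\prod_\rho(\theta+\bar\rho)^{b_\rho}.$$
The numbers $-\bar\rho$ are the exponents with real part zero, together with the other exponents decreased by $1$. Hence $v^\#=\eta^{-1}v\eta$, where $\eta=\prod_{\operatorname{Re}\rho>0}(\theta+1-\rho)^{b_\rho}\in\cU$. Therefore $\nabla_v^j(c_0^2)=h^{-1}\eta^{-1}(\ad v)^j(\eta hc_0^2)$, which vanishes for large $j$.

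The moves (M2) and (M3) clearly preserve the assertion. The move (M1) is $\varphi=\exp(i\ad G(u))$ with $G$ real. The operator $\nabla_{G(u)}$ is locally nilpotent, and $\Psi=\exp(i\nabla_{G(u)})$ satisfies $\Psi(b^*Ba)=\varphi(b)^*\Psi(B)\varphi(a)$. So $\nabla_{\varphi(a)}=\Psi\nabla_a\Psi^{-1}$, and the first assertion holds in every frame.

Since $[\nabla_y,\nabla_u]=-i\nabla_u$, the kernel of $\nabla_u$ contains an eigenvector $\gamma$ of $\nabla_y$. The antilinear anti-automorphism $B\mapsto\gamma^{-1}B^*\gamma$ then fixes $u$ and adds a constant to $y$. For $z=1/u$ we have $\vartheta=y+\frac i2$, so this map carries $\deg_q$ to $\deg_{\bar q}$. Valuations are invariant under conjugation by $\gamma$, and the formula follows.
\end{proof}

\subsection{The branches at infinity}
We call a frame \emph{admissible} if $S$ is free of finite rank over $\C[u]$. The initial frame is admissible. In an admissible frame, $S$ is a lattice in a connection over $\C(u)$. Let $\cQ$ be the set formed by its branches at infinity and their complex conjugates.

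\begin{lem}\label{size}
In every admissible frame the following hold.
\begin{enumerate}
\item[i)] The homomorphism $\chi=\sum_q\deg_q:\Delta^\times\to\mathbb Q$, summed over the branches of $S$ with multiplicity, is the same as in the initial frame.
\item[ii)] If $B\in\cU$ and $\deg_qB\le0$ for all $q\in\cQ$, then $B$ is locally finite on $S$ and $B^*$ is locally finite on $T$.
\item[iii)] If $q_1,\dots,q_n\in\cQ$, with $n\ge2$, are pairwise at distance $\mu>0$, then
$$\mu\,(1-1/n)\le1/k.$$
If equality holds, no other element of $\cQ$ is at distance less than $\mu$ from one of them.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{index}, $\chi$ restricts to the index on $\cU\setminus\{0\}$, which proves i). For generic $\lambda\in\C$, Lemma \ref{real} gives
$$\chi(B-\lambda)+\chi(B^*-\lambda)=\sum_q\big(\max(0,\deg_qB)+\max(0,\deg_{\bar q}B)\big).$$
So the right-hand side does not depend on the frame. If it vanishes, Lemma \ref{index} iii), applied in the initial frame, gives ii).

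It also follows from \eqref{bounded} that $\deg_qB_j\le C$ for all $q\in\cQ$ in the given frame. By \eqref{PBW}, an element $\sum u^db_d(y)$ of $\cU$ of order $R$ involves only exponents $d\ge-R/k$. By \eqref{roots}, it involves only exponents $d\le\deg_qB+R\,\delta(q,0)$. The $B_j$ are linearly independent, so their orders $R$ in this frame are unbounded. The lower bound on $d$ also says that $R-\ord\sigma\ge-R/k$ at infinity. Hence the roots of $B_j$ satisfy
\begin{equation}\label{potential}
\sum_{a=1}^R\delta(q,w_a)\le R/k+C\qquad(q\in\cQ).
\end{equation}
A branch $w$ is at distance less than $\mu$ from at most one $q_l$, so $\sum_l\delta(q_l,w)\ge(n-1)\mu$. Summing \eqref{potential} and letting $R\to\infty$ gives the inequality.

Suppose that $q_0\in\cQ$ and $0<\varepsilon=\delta(q_0,q_1)<\mu$. Give the weight $\omega/2$ to each of $q_0,q_1$, where $\omega=\mu/(\mu-\varepsilon/2)>1$, and the weight $1$ to $q_2,\dots,q_n$. If $\delta(w,q_1)<\mu$, the weighted sum of the distances to $w$ is at least $(n-1)\mu+\omega\varepsilon/2=(n-2+\omega)\mu$. The same lower bound clearly holds when $\delta(w,q_1)\ge\mu$. Therefore $\mu\big(1-1/(n-1+\omega)\big)\le1/k$, and the first inequality is strict.
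\end{proof}

\subsection{The descent}
Given an admissible frame, let $\mu=\max_{q\in\cQ}\delta(q,0)$, and write $\mu=l/m$ in lowest terms. Let $\Sigma$ be the set of coefficients of $u^\mu$ in the elements of $\cQ$. It is stable under complex conjugation and under multiplication by $m$-th roots of unity.

The move (M1) adds $g(u)$ to all branches. We use it first to make $\mu$ as small as possible. If $\mu$ is then a positive integer and $\Sigma$ contains a real number, we use it again to make that number zero. We call the resulting frame \emph{reduced}.

\begin{prop}\label{step}
In a reduced frame, one of the following holds.
\begin{enumerate}
\item[i)] $k\mu=1+1/m$ with $m\ge2$, and the move (M2) gives an admissible frame in which the rank of $S$ is divided by $m$.
\item[ii)] $k\in\{1,2\}$ and $\cQ=\{q,\bar q\}$, where $q$ is a polynomial of degree $2/k$ with non-real leading coefficient.
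\item[iii)] $k=4$ and $\cQ=\{\pm a\,u^{1/2}\}$, where $a^2$ is real and nonzero.
\end{enumerate}
\end{prop}
\begin{proof}
From \eqref{rel} we have $\deg_qv=k\,\delta(q,0)-1$. Suppose that $k\mu\le1$. By Lemma \ref{size} ii) and Proposition \ref{pair} ii), $v$ has a nonzero finite-dimensional generalized eigenspace in $S$. This space is stable under $u$, because $\ad v$ is locally nilpotent. That is impossible, since $S$ is free over $\C[u]$. So $k\mu>1$.

Put $n=|\Sigma|$. If $n=1$, then $m=1$ and $\Sigma$ consists of a real number, so (M1) would lower $\mu$. Hence $n\ge2$, and Lemma \ref{size} iii) gives
\begin{equation}\label{AM}
1+\frac1m\le k\mu\le1+\frac1{n-1}.
\end{equation}
If the second inequality is an equality, then $\cQ\to\Sigma$ is bijective. In that case every $q\in\cQ$ is a polynomial in $u^{1/m}$, by Galois invariance.

We claim that $0\notin\Sigma$. Otherwise $n\ge m+1$, so both inequalities are equalities. The branch with coefficient $0$ is fixed by Galois and complex conjugation. It is therefore a real polynomial, and by (M1) we may assume that it is zero. The other elements of $\cQ$ form the Galois orbit of one branch $q$.

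The expression $w=q^k/u$ is a Laurent polynomial in $u^{1/m}$ of degree $1/m$. So there is a unique polynomial $g$ with $g(0)=0$ such that $q-g(w)$ is bounded at infinity, and $\deg g=l$. The same $g$ serves for the whole orbit, which contains $\bar q$. Hence $g$ is real. Since $\deg_q(v-w)\le1/m-\mu$, we have $\deg_q(g(v)-g(w))\le l/m-\mu=0$. Therefore
$$y'=g(v)-y$$
has degree at most zero at each nonzero element of $\cQ$. The same holds at the zero branch, where $\deg_0v=-1$ and $\deg_0y=0$.

Thus $y'$ is locally finite on $S$, with finite-dimensional generalized eigenspaces. It is the middle member of a frame, obtained by (M2) and (M1). Since $S$ is finitely generated over $\cU$, the infinitely many eigenvalues of $y'$ lie in finitely many cosets of $i\Z$. So their imaginary parts are unbounded.

On the other hand, Lemma \ref{real} gives a nonzero polynomial $\zeta$ with $\zeta(\nabla_{y'})c_0^2=0$. If $y'p=\lambda p$ with $0\ne p\in S$, it follows that $\zeta(y'^*-\lambda)\,c_0^2p=0$. We pair this with $p$ and use $(p,c_0^2p)=\langle c_0p,c_0p\rangle>0$ to obtain $\zeta(\bar\lambda-\lambda)=0$. So $\operatorname{Im}\lambda$ takes finitely many values. This contradiction proves the claim.

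Now $\deg_qv=k\mu-1>0$ for all $q\in\cQ$. Suppose that $k\mu<2$. Then $m\ge2$ and $k\mu=1+j/m$ for an integer $1\le j<m$. Since $n\ge m$, \eqref{AM} forces $j=1$. By Lemma \ref{index}, $S$ is finitely generated over $\C[v]$. Its torsion is finite-dimensional and stable under $u$, and hence zero. Its rank over $\C[v]$ is $\chi(v)=\chi(u)/m$. This is i).

Otherwise $k\mu=2$ and $n=2$, with equality on the right of \eqref{AM}. So $|\cQ|=2$ and $m\le2$. If $m=1$, then $k$ divides $2$ and $\Sigma$ has no real element, which is ii). If $m=2$, then $kl=4$ with $l$ odd, which is iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{core} in case c)]
We reduce the frame and apply (M2) as long as case i) occurs. The rank decreases each time, so we reach case ii) or iii). Using (M1) to remove the real part of $q$, and then (M3), we reach an admissible frame in which $\cQ=\{\pm q\}$ and
$$q=iu(u+b),\ b\in\R\quad(k=1),\qquad q=iu\quad(k=2),\qquad q=iu^{1/2}\quad(k=4).$$
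We call it the \emph{terminal frame}. Add a constant to $y$ so that $f$ has no term of degree $k-1$. We now find $H$ with $\deg_{\pm q}H\le0$. The computations are the same for $q$ and $-q$, and they use $\deg_q(y-q)=0$.

If $k=1$, take $H=v^2+(u+b)^2$. Up to a constant, it equals $(v+q/u)(v-q/u)$, and these factors have degrees $1$ and $-1$. The moves (M2), (M1) with $g$ linear, (M2) and (M3) replace $u$ by $u+b$ and fix $v$. So $(\cU,H)$ is the Hermite model.

If $k=2$, take $H=u+v$. Then $uH=u^2+f(y+\frac i2)$ has degree at most $1$, because $q^2=-u^2$.

If $k=4$, take $H=u+v+2y^2$. The element $w=y^2+u$ has degree at most $1/2$, and $w^2=y^4+u^2+2uy^2-2iuy-u$. Modulo terms of degree at most $1$,
$$uH\equiv u^2+y^4+2iy^3+2uy^2\equiv w^2+2iwy\equiv0.$$

By Lemma \ref{size} ii), Proposition \ref{pair} ii) applies to $H$. Since the moves can be undone, the original variable $t$ is the first member of a frame of the model, and $x$ is a coordinate. We conclude by Remark \ref{goal}.
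\end{proof}

\section{The classification theorem}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main} i)]
If $D$ is not symmetric, replace it by $D^*D$, whose leading coefficient has the same rank. The leading coefficient $A$ of $D$ then satisfies $A^*=\pm A$, so $\ker A^j=\ker A$ for all $j\ge1$. Let $\epsilon$ be the projection with $\cA\epsilon=\cA A$. It has rank $\varrho$, and it is a sum of orthogonal minimal projections $e$. Each of these satisfies $A^je\ne0$, so Theorem \ref{core} applies with $C_j=D^j$.

The corresponding lattices $M$, together with $c(1-\epsilon)V$ for a suitable $c\in\R[x]$, form an orthogonal direct sum of finite codimension in $V$. The last summand defines $W_0$, and the result follows from Remark \ref{pairings}.
\end{proof}

For the second part we bound the length of the descent in terms of the order of $D$.

\begin{prop}\label{order}
Let $D$ be symmetric of order $s$, and take $C_j=D^j$. In case c), let $r$ be the product of the integers $m$ which occur in the descent. Then $r\le s$.
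\end{prop}
\begin{proof}
We work in the initial frame, where $B_j=ce\,D^{2j}\,ce$ has order $2js$.

\smallskip
\emph{Step 1. If $q$ is a branch of $E$ at infinity, the Galois conjugates of $q$ and $\bar q$ form a set of at least $2r$ elements.}

Non-proportional real valuations of a skew field are linearly independent, by the approximation theorem, whose proof does not use commutativity. By Lemma \ref{size} i), $\deg_q$ is therefore proportional to $\deg_{q'}$ for a branch $q'$ of the terminal frame $(u,y,v)$. Since $t^*=t$, the number $\deg_{q'}t$ is the same for both terminal branches, and so it equals $\chi(t)/\chi(u)=r$. Hence $\deg_q=\frac1r\deg_{q'}$.

If $k=4$, then $\deg_qy=1/(2r)$, so $r_q\ge2r$. If $k\le2$, then $\deg_qu=1/r$, so $r_q\ge r$. In this case $\deg_{q'}$ is not invariant under $*$, because $\deg_{q'}(y-q')=0<\deg_{\bar q'}(y-q')$. So $\deg_q\ne\deg_{\bar q}$, and $\bar q$ is not a Galois conjugate of $q$.

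\smallskip
\emph{Step 2. Write $B_j=\sum_dt^d\,b_{j,d}(\vartheta-q)$. For some branch $q$ of $E$ and some $d\ge0$, the degrees of the polynomials $b_{j,d}$ are unbounded.}

Otherwise, by \eqref{bounded}, the parts with $d\ge0$ lie in a finite-dimensional space. Some nonzero real linear combination $B$ of the $B_j$ then has $\deg_qB<0$ for all branches of $E$. By Lemma \ref{index}, $B$ is locally nilpotent on $M$. Since it is symmetric, it vanishes, which is a contradiction.

\smallskip
\emph{Step 3. For these $q$ and $d$, we have $\deg b_{j,d}\ge j-C$ for infinitely many $j$.}

Take $\xi_n=e_q\,t^{-\rho+n\omega}\in E_\infty$ in a summand \eqref{LT}, where $\omega$ is the degree of $x$ as a polynomial in $t$. The coefficient of $t^d\xi_n$ in $B_j\xi_n$ is a polynomial $\beta_j(n)$ of the same degree as $b_{j,d}$. For a fixed large $\ell$ we have $ce\,\xi_n\in x^{n+\ell}\cL$ for all $n$. Put
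$$\Pi_n(\lambda)=\prod_{|a|\le\ell}\det(\lambda-\Lambda_{n+a}^2).$$
By the Cayley--Hamilton theorem, $D^{2j}\Pi_n(D^2)$ maps $x^{n+\ell}\cL$ into $x^{n-\ell}\cL$. If $\ell$ is large enough, it follows that $t^d\xi_n$ does not occur in $ce\,D^{2j}\Pi_n(D^2)\,ce\,\xi_n$. So the sequence $\beta_j\in\C[n]$ satisfies the linear recurrence with characteristic polynomial $\Pi_n$.

Over the field of Puiseux series in $1/n$ we can therefore write, for large $j$,
$$\beta_j=\sum_ac_a(j)\,\lambda_a^{2j}.$$
Here the $\lambda_a$ are eigenvalues of shifts of $\Lambda_n$, with distinct nonzero squares, and the $c_a$ are nonzero polynomials over this field. Let $\gamma$ be the largest degree in $n$ of the $\lambda_a^2$. Each $\lambda_a^{2j}$ is a fixed linear combination of finitely many consecutive terms $\beta_j,\beta_{j+1},\dots$. Hence $\deg\beta_j\le\gamma j+C$ for all large $j$, and $\deg\beta_j\ge\gamma j-C$ for infinitely many $j$. By Step 2, $\gamma>0$.

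Since $D$ is symmetric, the eigenvalues of $\Lambda_n$ are real for all integers $n\ge0$. So every Puiseux eigenvalue has a real leading coefficient. Galois conjugation multiplies the leading coefficient of an eigenvalue of degree $\gamma/2$ by $e^{i\pi\gamma}$. Therefore $\gamma$ is an integer, and $\gamma\ge1$.

\smallskip
\emph{Step 4.} Fix a rational $\varepsilon>0$ smaller than all nonzero distances in $\cQ$. For $j$ as in Step 3, put $\tilde q=q+\alpha t^\varepsilon$ with $\alpha$ generic. Then
$$\deg_{\tilde q}B_j=\max_{d'}\,(d'+\varepsilon\deg b_{j,d'})\ge\varepsilon(j-C).$$
By \eqref{roots}, the difference $\deg_{\tilde q}B_j-\deg_qB_j$ is at most $\varepsilon$ times the number of roots at distance less than $\varepsilon$ from $q$. By \eqref{bounded}, this number is at least $j-C'$, with $C'$ independent of $j$. Since $B_j^*=B_j$, the same holds for all Galois conjugates of $q$ and $\bar q$. These sets of roots are disjoint, so Step 1 gives $2r(j-C')\le2js$. Letting $j\to\infty$, we obtain $r\le s$.
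\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
The blocks obtained in cases a) and b) are untwisted. In case c) we have $r\le2$. If $r=1$, the descent has no step, and $t$ is an affine function of the variable $u$ of the model. So the blocks are untwisted.

If $r=2$, there is exactly one step, with $m=2$ and $kl=3$. Since $k\in\{1,2,4\}$, we get $k=1$. After this step $t=-v$, and the remaining moves give $t=av+g(u)$ in the Hermite model, with $a\neq0$ and $g$ real. At a terminal branch, $u$ and $v$ have degree $1$, while $t$ has degree $r=2$. So $\deg g=2$, and the blocks are Airy blocks.
\end{proof}

\section{The converse and explicit examples}\label{examples}

\begin{proof}[Proof of Theorem \ref{converse} i)]
If the operators $C$ exist, then Theorem \ref{core} applies to every minimal projection, and $\Phi_W$ is equivalent to a direct sum of blocks.

Conversely, consider a block, and let $t$ now denote the variable in which $X$ is a (Laurent) polynomial. Then $S$ is a lattice in a connection over $\C(t)$, and so is $S^\circ$ if operators act through their formal transposes. By Lemma \ref{index} iii), the powers of $H$ raise the $X$-degree by a bounded amount on both modules. The operator $H$ is nonconstant and has an eigenvector, so it has positive order. Its leading coefficient is multiplication by a nonzero element of $\C(t)$, and hence is generically nonsingular.

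For a direct sum of blocks, let $\widetilde H$ be a direct sum of powers of the operators $H$, chosen to have equal orders. By Remark \ref{pairings}, the pairing of $S$ with $S^\circ$ agrees with the inner product of $V$ on submodules of finite codimension. So there is $0\neq c\in\R[x]$ such that, for all $j$, the operator $c\widetilde H^jc$ preserves $V$ and has an adjoint, given by its action on $S^\circ$. These operators and their adjoints raise degrees by a bounded amount. Hence they have bounded bandwidth.
\end{proof}

\subsection{Positive blocks}
In the Jacobi model, take $\alpha,\beta>-1$ and $S=\C[t]$ with the Jacobi inner product. In the circle model, take $S=\C[t^{\pm1}]$ with the $t^j$ orthonormal. In the other models, take $S=\C[\zeta]\psi\subset L^2(dt)$ as follows, where $\rho,\rho_1,\rho_2>0$:
$$\begin{array}{llll}
\text{Hermite:}&f=y,&\psi=e^{-t^2/2}\ \text{ on }\R,&\zeta=t;\\[2pt]
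\text{Laguerre:}&f=y^2+\rho^2,&\psi=t^\rho e^{-t}\ \text{ on }(0,\infty),&\zeta=t;\\[2pt]
\text{Hahn:}&f=(y^2+\rho_1^2)(y^2+\rho_2^2),&\psi=t^{(\rho_1+\rho_2)/2}K_{\rho_1-\rho_2}(2\sqrt t)\ \text{ on }(0,\infty),&\zeta=-\theta.
\end{array}$$
In the Hahn case, Bessel's equation reads $(\theta-\rho_1)(\theta-\rho_2)\psi=t\psi$. It gives
\begin{equation}\label{hahn}
\begin{split}
u\,p(\theta)\psi&=p(\theta-1)(\theta-\rho_1)(\theta-\rho_2)\psi,\\
v\,p(\theta)\psi&=p(\theta+1)(\theta+1+\rho_1)(\theta+1+\rho_2)\psi,
\end{split}
\end{equation}
so that $H$ acts on $p$ as the difference operator of the continuous Hahn polynomials.

Let $S_n$ be the span of $\psi,\zeta\psi,\dots,\zeta^n\psi$. In the three cases $H$ preserves $S_n$. Up to an additive constant, it acts on $S_n/S_{n-1}$ by $2n$, $2n$ and $n(n+2\rho_1+2\rho_2+1)$ respectively. Integration by parts shows that $u,y,v$ are symmetric on $S$. Since $f$ is real, the members of every frame are symmetric too. The module $S$ is simple, because $H$ has simple spectrum and $u$ (or $y$, in the Hahn case) is an irreducible Jacobi matrix in its eigenbasis. Simplicity in the Jacobi and circle cases follows in the same way.

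\begin{proof}[Proof of Theorem \ref{converse} ii)]
It is enough to find a $\C[X]$-basis of $S$ whose degree filtration is preserved by $H$. Indeed, the inner product then comes from a weight matrix $W$, and $\Phi_W$ is a block. The operator $H$ is symmetric, does not raise degrees, and is killed by a power of $\ad X$, so it belongs to $\cD(W)$.

In the Jacobi model, take $1,t,\dots,t^{N-1}$, where $N=\deg X$. In the circle model, if $X$ has extreme exponents $\pm d$, take $1,t,\dots,t^{2d-1}$. The elements of degree at most $n$ are then spanned by the $t^j$ with $-nd\le j<(n+2)d$.

In the other models, filter $\cU$ by giving degree $k$ to $u,v$ and degree $2$ to $y$. By \eqref{PBW}, the associated graded algebra is $\C[a^k,ab,b^k]\subset\C[a,b]$, and the commutator induces a nonzero multiple of the standard Poisson bracket. Put $\omega=1$ if $k=1$, and $\omega=2$ otherwise. An element of degree $\omega N$ maps $S_n$ into $S_{n+N}$, and it multiplies the leading coefficient by the value of its symbol at $(a,b)=(1,i)$. This is checked directly on $u,y,v$, and it extends to $\cU$ by \eqref{PBW}.

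Let $\bar X$ be the symbol of $X$. It is a real homogeneous polynomial, and its Hamiltonian derivation is locally nilpotent on $\C[a^k,ab,b^k]$. Along a trajectory in a nonzero level set of $\bar X$, the functions $a^k,b^k,ab$ are thus polynomials in time. The first two have no common zero, and their product is a $k$-th power. So $a$ and $b$ are themselves polynomials in time. Every linear factor of $\bar X$ is then constant along this nonconstant trajectory. Hence $\bar X$ is a multiple of a power of one linear form, which can be taken real, and $\bar X(1,i)\ne0$.

So, if $X$ has degree $\omega N$, it induces bijections $S_n/S_{n-1}\to S_{n+N}/S_{n+N-1}$ for all $n\ge0$. Therefore $\psi,\dots,\zeta^{N-1}\psi$ is a $\C[X]$-basis. The elements of degree at most $n$ form the space $S_{(n+1)N-1}$, which is preserved by $H$.
\end{proof}

\subsection{Operators of order two}
The second weight in \eqref{newweights} is the Hahn block with $X=t$, $\gamma=\rho_1+\rho_2$ and $\nu=\rho_1-\rho_2$, in the basis $\psi,\ (\rho_1-\theta)\psi$.

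For the first weight, let $\partial=d/dx$ and
$$\psi=e^{x/2}\Ai(x),\qquad A=(\partial-\tfrac12)^2-x,\qquad A^*=A+2\partial.$$
Then $\psi$ is a Schwartz function and $A\,\partial^n\psi=n\,\partial^{n-1}\psi$. Let $S_n$ be the span of $\psi,\dots,\partial^n\psi$, and let $S=\bigcup S_n$. Multiplication by $x$ raises the index $n$ by exactly two. So $e^{x/2}\Ai$ and $e^{x/2}\Ai'$ form a $\C[x]$-basis of $S$, with degree filtration $S_{2n+1}$. This filtration is preserved by the fourth-order operator $A^*A$. With $u=i\partial$ and $v=x-\partial^2-\frac14$, we have $A^*A+1=u^2+v^2$ and $x=v-u^2+\frac14$. So this is an Airy block.

\begin{proof}[Proof of Theorem \ref{converse} iii)]
For the untwisted Hermite, Laguerre and Jacobi blocks take $D=H$, and for the circle take $D=H^2$. For the other two types we lower the order by increasing the size, following an idea in \cite{CY}.

In the Hahn case, assume that $\rho_2>\frac12$. Let $\widetilde S$ and $\tilde\psi$ correspond to $(\tilde\rho_1,\tilde\rho_2)=(\rho_1+\frac12,\rho_2-\frac12)$, so that $t^{-1/2}(\theta-\rho_1)\psi=-\tilde\psi$. Put
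$$Y=t^{-1/2}\big((\theta-\rho_1)(\theta+\rho_2)-t\big),\qquad Y^*=t^{-1/2}\big((\theta+\tilde\rho_1)(\theta-\tilde\rho_2)-t\big).$$
By \eqref{hahn},
$$Y\,p(\theta)\psi=t^{-1/2}(\theta-\rho_1)\big[(\theta+\rho_2)p(\theta)-(\theta-\rho_2)p(\theta-1)\big]\psi.$$
Hence $YS_n\subset\widetilde S_n$, and in the same way $Y^*\widetilde S_n\subset S_n$. Therefore $D(p,\tilde p)=(Y^*\tilde p,Yp)$ is a symmetric second-order element of $\cD(W\oplus\widetilde W)$, where $W$ and $\widetilde W$ are the weights of $S$ and $\widetilde S$ for $X=t$. The square of its leading coefficient is $x^3$.

In the Airy case, define on $S^4$ the symmetric second-order operator
$$D(p_1,p_2,p_3,p_4)=(p_3+A^*p_4,\ Ap_3-p_4,\ p_1+A^*p_2,\ Ap_1-p_2).$$
The square of its leading coefficient is the identity. Let $V_n$ be the set of those elements for which $p_1$, $p_2$, $p_3+A^*p_4$ and $p_4$ lie in $S_{2n+1}$. The operators $A$, $A^*A$ and $AA^*$ preserve $S_{2n+1}$, and $Ap_3=A(p_3+A^*p_4)-AA^*p_4$. So $DV_n\subset V_n$.

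Since $[A^*,x]=2\partial+1$, multiplication by $x$ maps $V_n$ into $V_{n+1}$. It is triangular in the four expressions above, and so it induces bijections $V_n/V_{n-1}\to V_{n+1}/V_n$, where $V_{-1}=0$. Thus a basis of $V_0$ is a $\C[x]$-basis of $S^4$ with degree filtration $V_n$. We obtain a weight matrix $W$ of size $8$, equivalent to a sum of four Airy blocks, with $D\in\cD(W)$.
\end{proof}

\end{document}
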